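\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\lam}{\mathcal L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\II}{I\!I}

\title[Index bounds area and topology]{A short proof that the index bounds the area and the topology of free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Carlotto and Franz: in a compact three-manifold with `weakly positive geometry', the Morse index of a connected embedded free boundary minimal surface controls its area, total curvature and topology. A direct estimate for one distance function replaces the degeneration analysis and the surgery of the original proof. The argument covers one-sided surfaces and both curvature assumptions of the theorem.
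\end{abstract}

\maketitle

\section{Context and results}

A \emph{free boundary minimal surface} (FBMS) in a Riemannian manifold $(M^3,\gamma)$ is a minimal surface whose boundary lies on $\partial M$ and which meets $\partial M$ there at a right angle. Its complexity can be measured by its area, by its topology or by its Morse index. Part I of Franz's thesis \cite{Fr}, based on joint work with Carlotto \cite{CF}, compares these measures. We reprove its main theorem, which says that the index controls the other two. The min-max constructions in Part II of the thesis are a separate matter and are not discussed here.

\begin{thmA}[{\cite[Theorem A]{Fr}, \cite[Theorem 1.4]{CF}}]
Let $(M^3,\gamma)$ be compact, with scalar curvature $R$ and with boundary of mean curvature $H$. Suppose that
\begin{itemize}
\item[(i)] either $R>0$, $H\ge0$ and no component of $\partial M$ is minimal;
\item[(ii)] or $R\ge0$ and $H>0$.
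\end{itemize}
For every $I\in\mathbb N$ there is $C=C(M,\gamma,I)$ with the following property. If $\Sigma\subset M$ is a compact, connected, embedded FBMS with $\partial\Sigma\neq\emptyset$ and index at most $I$, then the area, the total curvature $\int_\Sigma|A|^2$, the genus and the number of boundary components of $\Sigma$ are at most $C$.
\end{thmA}

\subsection*{Earlier work}
The closed case with $R>0$ is due to Chodosh--Ketover--Maximo \cite{CKM}. The proof in \cite{CF,Fr}, which is the only proof of Theorem A that we know, extends their method. It uses removable singularity theorems for free boundary laminations, an induction over blow-up scales, the index estimate of Chodosh--Maximo \cite{ChM}, Morse theory between the scales, surgery, and a diameter bound for stable surfaces. The bubbling analysis of \cite{ABCS} then turns the area bound into the other bounds. We use none of these results.

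Meeks--P\'erez \cite{MP} bound the area of intrinsic balls in terms of the index, by means of a multiscale structure theorem. Song \cite{So} and Cordero-Misteli--Franz \cite{CMF} bound the topology in terms of index and area by covering arguments. Recently Caniato \cite{Ca} obtained area and genus bounds that are linear in the index, using holomorphic test maps. His area bound concerns closed, orientable, two-sided surfaces with $R>0$, so it does not contain Theorem A. Our area bound, like that of \cite{CF}, is not effective.

\subsection*{Structure of the proof}
As in \cite{CKM,CF}, the curvature of $\Sigma$ is controlled away from a set $P$ of at most $I$ `bad' points. Let $r$ be the \emph{intrinsic} distance from $P$, and let $\Theta(t)$ be the area ratio plus the total curvature of $\{r<t\}$. The main observation is that $1+\Theta$ grows at most by a bounded factor when $t$ doubles, and also across a stable annulus $\{a<r<b\}$, however large $b/a$ is. At most $I$ disjoint annuli are unstable, so $\Theta(1)$ is bounded (Section~\ref{s:local}).

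Hence area can only accumulate far from $P$, where it produces a complete, noncompact, stable limit. This is impossible under (i) (Section~\ref{s:macro}). Under (ii) the limit has no boundary, and we exclude it by estimating the volume between neighbouring sheets (Section~\ref{s:gap}).

Several ideas are borrowed. The test function of Lemma~\ref{l:pog} goes back to Pogorelov \cite{Po} and Colding--Minicozzi \cite{CM02}. Cutting off radial test functions near the unstable region is an idea of Fischer-Colbrie \cite{FC}, and Lemma~\ref{l:complete} adapts her completeness argument. The choice of $P$ is close to the use of the stability radius in \cite{So}. The area blow-up set is taken from White \cite{W1}. Section~\ref{s:gap} is in the spirit of the maximum principle at infinity \cite{MR}.

\begin{remark}
In \cite{Fr} the diameter bound, stated for surfaces with nonempty boundary, is applied to a limit leaf, and leaves without boundary are not treated separately. Under (ii), stability alone does not exclude such leaves, for instance flat tori; compare the extra hypothesis in \cite[Lemma 49]{ABCS}. Section~\ref{s:gap} is needed only for this case.
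\end{remark}

\section{Preliminaries}

\subsection{Notation}
We assume (i) or (ii) throughout, and $I\ge1$. A FBMS may be immersed and may have empty boundary, unless stated otherwise. By the strong maximum principle, the interior of a complete connected FBMS misses $\partial M$. We write $|E|$ for area, $B_t(x)$ for open \emph{intrinsic} balls, $K$ for the Gauss curvature and $k$ for the geodesic curvature of the boundary. Up to the end of Section~\ref{s:local}, the constants $C,c>0$ depend only on $(M,\gamma)$, on $I$ and on any subscript.

We rescale $\gamma$ so that every ambient ball of radius $2$ lies in a chart onto a ball or half-ball in which $\gamma$ is $C^1$-close to the Euclidean metric. A compact embedded FBMS is two-sided and orientable in such a chart, because the chart is simply connected. It is not contained in the chart, because dilations would change its area to first order.

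On a two-sided part of a FBMS $S$, the second variation of area along $f\nu$ is
\begin{align}
Q(f)&=\int_S|\nabla f|^2-(\Ric(\nu,\nu)+|A|^2)f^2+\int_{\partial S}\II^{\partial M}(\nu,\nu)f^2 \label{e:Q1}\\
&=\int_S|\nabla f|^2+Kf^2-\tfrac12(R+|A|^2)f^2+\int_{\partial S}(k-H)f^2. \label{e:Q2}
\end{align}
A relatively open subset of $S$ is \emph{stable} if the second variation is nonnegative on normal fields compactly supported in it. By approximation, Lipschitz fields that vanish outside a bounded stable set are also admissible. A surface of index at most $I$ has at most $I$ pairwise disjoint unstable subsets.

Fix a vector field $Y$ on $M$ extending the outer unit normal of $\partial M$. For compact $S$ and Lipschitz $\phi\ge0$, the first variation formula gives
\begin{equation}\label{e:trace}
\int_{\partial S}\phi=\int_S\operatorname{div}_S(\phi Y)\le C\int_S(\phi+|\nabla\phi|).
\end{equation}

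\subsection{Standard tools}
Graphs over a FBMS are taken along the normal exponential map. Near $\partial M$ we use the exponential map of an auxiliary metric for which $\partial M$ is totally geodesic, so that graphs have their boundary on $\partial M$. We need the following five facts.

\smallskip\noindent\textbf{(a) Bounded curvature} (see \cite{ACS,GLZ} and \cite[Proposition B.1]{CM04}).
If $|A|\le\kappa/\rho$ on $B_\rho(x)$ with $\rho\le1$, then $B_{c_\kappa\rho}(x)$ is a graph of small slope, with scale-invariant bounds on all derivatives. In particular $t^2/C\le|B_t(x)|\le Ct^2$ for $t\le c_\kappa\rho$.

Consequently, if $|A|\le C$ on $B_{t_j}(x_j)\subset S_j$ and $t_j\to\infty$, a subsequence converges to a complete, simply connected, pointed FBMS $(F,o)$. This means that, over each bounded connected open set $\Omega\ni o$, the surface $S_j$ eventually contains a graph through $x_j$, and these graphs tend to zero smoothly. Likewise, properly embedded minimal surfaces with uniformly bounded curvature in an interior ball subconverge to a minimal lamination, smoothly along the leaves.

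\smallskip\noindent\textbf{(b) Maximum principle and Harnack inequality} (see \cite[Section 6]{ACS}).
The difference $v$ of two minimal graphs solves a homogeneous linear elliptic equation, with an oblique condition on the free boundary. If $v\ge0$, then either $v\equiv0$, or $v>0$ and $|\nabla^mv|\le C_mv$ on smaller domains. Two limit sheets of one sequence of embedded surfaces cannot cross, so they coincide near any common point. If two disjoint graphs over $\Omega$ tend to zero, their normalized difference subconverges to a positive Jacobi field $\omega$. Then $\Omega$ is stable, since $Q(f)=\int\omega^2|\nabla(f/\omega)|^2$.

\smallskip\noindent\textbf{(c) Curvature estimate} (\cite{Sc,GLZ}).
If $B_\rho(x)$ is two-sided and stable and $\rho\le1$, then $|A|(x)\le C/\rho$.

This intrinsic form has the usual proof. If it failed, rescaling at a maximum point of $|A|(\rho-d(\cdot,x))$ would produce a complete, nonflat, two-sided stable surface in $\R^3$, or in a half-space with free boundary. Reflection preserves stability, so this contradicts \cite{FCS,Po}.

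\smallskip\noindent\textbf{(d) Interior compactness} (\cite{CS}, \cite[Theorem 25]{W2}).
Properly embedded minimal surfaces in an interior ball, with uniformly bounded area and total curvature, subconverge to a smooth, properly embedded, possibly empty minimal surface. The convergence holds locally in Hausdorff distance, and it is smooth, with multiplicity, away from a finite set.

\smallskip\noindent\textbf{(e) Fiala--Hartman inequality} (\cite[Lemma 2.3]{BC}).
On a complete, noncompact, orientable surface without boundary, the function $f=(1-d(\cdot,p)/b)_+$ satisfies
\[
\int Kf^2\le2\pi-2b^{-2}|B_b(p)|.
\]

\subsection{A test function}

\begin{lemma}\label{l:pog}
Let $S$ be a complete connected FBMS. Suppose that $\{d(\cdot,p)\le b\}$ is not all of $S$ and has a two-sided orientable neighbourhood. Then there is a $b^{-1}$-Lipschitz function $f\colon S\to[0,1]$, vanishing outside $B_b(p)$, such that
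\[
2Q(f)+\frac{|B_b(p)|}{b^2}+\frac18\int_{B_{b/2}(p)}(R+|A|^2)+\frac14\int_{\partial S\cap B_{b/2}(p)}H\le2\pi .
\]
\end{lemma}

\begin{proof}
Let $D$ be the intrinsic double of $S$, with $p$ in the first copy, and set $\bar f=(1-d_D(\cdot,p)/b)_+$. In Fermi coordinates along the seam, the metric of $D$ is $dt^2+J(s,|t|)^2ds^2$, where $J(s,0)=1$ and $\partial_tJ(s,0)=-k$. Mollify $J(s,|t|)$ in $t$ near $t=0$. This gives smooth metrics that converge locally uniformly, and whose curvature measures converge weakly to $K\,d\mathrm{area}+2k\,ds$.

Fact (e) applies to these metrics, because a neighbourhood of the closed ball extends to a complete noncompact orientable surface. Pass to the limit and use $|\nabla\bar f|\le1/b$. Since the ball in $D$ contains $B_b(p)$, we get
\[
\int_D(|\nabla\bar f|^2+K\bar f^2)+2\int_{\partial S}k\bar f^2\le2\pi-b^{-2}|B_b(p)|.
\]
Let $f_1,f_2$ be the restrictions of $\bar f$ to the two copies of $S$. Then $0\le f_2\le f_1=(1-d(\cdot,p)/b)_+$. By \eqref{e:Q2} and $R,H\ge0$, the left side is at least
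\[
Q(f_1)+Q(f_2)+\frac12\int_S(R+|A|^2)f_1^2+\int_{\partial S}Hf_1^2 .
\]
Now $f_1\ge1/2$ on $B_{b/2}(p)$, so we can take as $f$ whichever of $f_1,f_2$ has the smaller value of $Q$.
\end{proof}

\section{Index bounds area near the bad points}\label{s:local}

\begin{proposition}\label{p:local}
Let $\Sigma$ be as in Theorem A. There is a nonempty set $P\subset\Sigma$ of at most $I$ points such that $r=d_\Sigma(\cdot,P)$ satisfies
\begin{gather}
|A|\min\{r,1\}\le C, \label{e:curv}\\
|\{r<T\}|+\int_{\{r<T\}}|A|^2\le C_T\qquad\text{for all }T>0. \label{e:local}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1: the bad points.}
Consider the unstable balls of radius at most $1$. Their radii have a positive lower bound, as $\Sigma$ is compact. Choose such balls one at a time, each disjoint from the earlier ones and of radius at most twice the infimum of the radii still available. The process stops after at most $I$ steps. Let $P$ be the set of centres, or any one point if no ball was chosen.

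An unstable ball $B_t(x)$ with $t\le1$ meets a chosen ball. The first one it meets has radius at most $2t$, so $r(x)\le3t$. Thus the ball of radius $\min\{r(x),1\}/4$ about any $x\notin P$ is stable, and (c) gives \eqref{e:curv}. Define
\[
\Theta(t)=\frac{|\{r<t\}|}{t^2}+\int_{\{r<t\}}|A|^2 .
\]

\textbf{Step 2: doubling.}
We claim that
\begin{equation}\label{e:double}
\Theta(t')\le C_T\,\Theta(t)\qquad\text{for }0<t\le T\text{ and }t\le t'\le2t .
\end{equation}
By \eqref{e:curv}, $|A|\le C_T/t$ on $\{r\ge t/4\}$. So by (a) there is $\rho=c_Tt\le t/16$ such that balls of radius $\rho$ or $4\rho$ centred in $\{r\ge t/2\}$ have area comparable to $\rho^2$.

For $s\ge t$, take a maximal $2\rho$-separated subset of $\{r=s-\rho\}$. The balls of radius $\rho$ about its points are disjoint and lie in $\{r<s\}$. Those of radius $4\rho$ cover $\{s\le r<s+\rho\}$, as one sees by following shortest paths to $P$. Hence
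\[
|\{r<s+\rho\}|\le C\,|\{r<s\}|.
\]
Iterating $\lceil1/c_T\rceil$ times gives $|\{r<2t\}|\le C_T|\{r<t\}|$. Since $|A|\le C_T/t$ on $\{r\ge t\}$, \eqref{e:double} follows.

\textbf{Step 3: stable annuli.}
We claim that, if $0<a\le b\le1$ and $\{a<r<b\}$ is stable, then
\begin{equation}\label{e:annulus}
\Theta(b/2)\le C\,(1+\Theta(2a)).
\end{equation}
Fix $p\in P$, let $f$ be given by Lemma~\ref{l:pog} for $B_b(p)$, and set $\zeta=\min\{1,(r/a-1)_+\}$. The function $\zeta f$ vanishes outside $\{a<r<b\}$, so $Q(\zeta f)\ge0$. It equals $f$ on $\{r\ge2a\}$, and both functions are $(2/a)$-Lipschitz with values in $[0,1]$. By \eqref{e:Q1} and \eqref{e:trace},
\[
-Q(f)\le Q(\zeta f)-Q(f)\le C\int_{\{r<2a\}}(a^{-2}+|A|^2)+C\int_{\partial\Sigma}(1-\zeta^2)\le C\,\Theta(2a).
\]
Lemma~\ref{l:pog} now gives
\[
b^{-2}|B_b(p)|+\int_{B_{b/2}(p)}|A|^2\le C\,(1+\Theta(2a)).
\]
Summing over $p\in P$ proves \eqref{e:annulus}.

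\textbf{Step 4: counting the scales.}
As $\Sigma$ is smooth, there is $t_0\in(0,1)$ with $\Theta(t_0)\le4I$. Given $t_i<1$, let $b_i$ be the largest $b\in[t_i,1]$ for which $\{t_i<r<b\}$ is stable, and set $t_{i+1}=\min\{2b_i,1\}$.

If $t_{i+1}<1$, then $\{t_i<r<t_{i+1}\}$ is unstable. These sets are disjoint, so $t_m=1$ for some $m\le I+1$. By \eqref{e:double} and \eqref{e:annulus},
\[
\Theta(t_{i+1})\le C\,\Theta(b_i/2)\le C\,(1+\Theta(2t_i))\le C\,(1+\Theta(t_i)).
\]
Therefore $\Theta(1)\le C$, however small $t_0$ was. Further applications of \eqref{e:double} give \eqref{e:local}.
\end{proof}

\section{Behavior far from the bad points}\label{s:macro}

In this section and the next, we suppose that $\Sigma_j$ are surfaces as in Theorem A with $|\Sigma_j|\to\infty$, and we derive a contradiction. Constants may now depend on the sequence. Let $r_j$ be the functions given by Proposition~\ref{p:local}.

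Pass to a subsequence such that $|\Sigma_j\cap U|$ has a limit in $[0,\infty]$ for every $U$ in a countable base of $M$, and set
\[
Z=\{z\in M:\ |\Sigma_j\cap U|\to\infty\text{ for every neighbourhood $U$ of $z$}\}.
\]
This set is compact and nonempty, and it does not change when we pass to further subsequences.

\begin{lemma}\label{l:leaf}
Through every $z\in Z$ passes a complete, noncompact, simply connected, stable FBMS $F$ with bounded curvature. It is a subsequential limit of the $\Sigma_j$ in the sense of {\rm(a)}, and its image lies in $Z$.
\end{lemma}

\begin{proof}
By \eqref{e:local}, we can let $n_j\to\infty$ so slowly that the sets
\[
X_j=\{x\in\Sigma_j:\ r_j(x)\ge n_j,\ d_M(x,z)<1/n_j\}
\]
satisfy $|X_j|\to\infty$. By \eqref{e:curv}, $|A|\le C$ within intrinsic distance $n_j-1$ of $X_j$. Choose base points in $X_j$ and let $(F,o)$ be a limit as in (a). By (b), any other choice of base points in $X_j$ gives the same limit near $o$, and hence everywhere by continuation.

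So, for each bounded connected open $\Omega\ni o$ and large $j$, the set $X_j$ is covered by graphs over $\Omega$ that lie in $\Sigma_j$ and tend to zero uniformly. Each has area at most $2|\Omega|$, so their number tends to infinity. Since $\Sigma_j$ is embedded, the functions defining two different graphs are nowhere equal. It follows that the image of $\Omega$ lies in $Z$ and, by (b), that $\Omega$ is stable.

If $F$ were compact, we could take $\Omega=F$. The image of one graph would then be open and closed in the connected surface $\Sigma_j$. This would give $|\Sigma_j|\le2|F|$, a contradiction.
\end{proof}

\begin{corollary}\label{c:interior}
Assumption {\rm(i)} cannot hold. Under assumption {\rm(ii)}, $Z\cap\partial M=\emptyset$.
\end{corollary}

\begin{proof}
Let $z\in Z$ and let $F$ be as above. It is two-sided, orientable and stable, so Lemma~\ref{l:pog} with $b\to\infty$ yields
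\[
\int_FR+2\int_{\partial F}H\le16\pi .
\]
By (a), $F$ has infinite area, which rules out (i).

Under (ii), $\partial F$ has finite length, so each of its components is a circle. A simply connected surface with a boundary circle is a compact disc. Hence $\partial F=\emptyset$, so $F$ misses $\partial M$ and $z\notin\partial M$.
\end{proof}

\section{Limit leaves without boundary}\label{s:gap}

It remains to treat assumption (ii). The surfaces $\Sigma_j$ connect $\partial M$ to the vicinity of $Z$, and we will see that some limit sheet must therefore spiral towards $Z$. The following lemma will show that there is no room for such a spiral.

\begin{lemma}\label{l:complete}
Let $(N,g)$ be a complete connected surface with compact, possibly empty, boundary. Let $u>0$ be smooth, with $\Delta u\le Ku+Cu^3$ outside a compact set. Then $\tilde g=u^2g$ is complete.
\end{lemma}

\begin{proof}
Let $E$ be a nonempty compact domain whose interior contains $\partial N$ and the exceptional set, and put $w=\log u$. Outside $E$,
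\[
\tilde K=u^{-2}(K-\Delta w)\ge|dw|_{\tilde g}^2-C .
\]
Suppose that $\tilde g$ is not complete. Then the $\tilde g$-shortest curves from $E$ to $\{d_g(\cdot,E)=n\}$ have bounded $\tilde g$-length. Parametrized by $g$-arclength, they subconverge to a minimizing $\tilde g$-geodesic leaving $E$, which has infinite $g$-length and finite $\tilde g$-length $2\ell$.

Parametrize this geodesic by the remaining $\tilde g$-length $\tau\in(0,2\ell]$. The second variation of length gives
\[
\int(w'^2-C)\phi^2\,d\tau\le\int\phi'^2\,d\tau
\]
for Lipschitz $\phi$ vanishing near $0$ and at $2\ell$. For $t<\ell$, take $\phi=\sqrt\tau$ on $[t,\ell]$, cut off linearly on $[t/2,t]$ and on $[\ell,2\ell]$. We obtain
\[
\int_t^\ell\tau w'^2\,d\tau\le\tfrac14\log(\ell/t)+C .
\]
Since $|w'|\le\tau w'^2+1/(4\tau)$, it follows that $|w(t)|\le\frac12\log(\ell/t)+C$. Thus $1/u\le C\tau^{-1/2}$, and the $g$-length $\int_0^{2\ell}u^{-1}d\tau$ is finite. This is a contradiction.
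\end{proof}

\begin{proposition}\label{p:gap}
Assumption {\rm(ii)} cannot hold either.
\end{proposition}

\begin{proof}
After passing to a subsequence, $\Sigma_j$ converges in Hausdorff distance to a compact connected set $\lam$. This set contains $Z$ and meets $\partial M$.

\textbf{Step 1: the limit near $Z$.}
By Corollary~\ref{c:interior}, we can cover $Z$ by finitely many small interior balls. Let $B$ be one of them. The components of $\Sigma_j\cap B$ that lie in $\{r_j<1\}$ have bounded total area and total curvature by \eqref{e:local}, so (d) applies to their union. Any other component contains a point with $r_j\ge1$. By \eqref{e:curv} and (a), it lies in a graphical disc of fixed size about that point, provided $B$ is small. So these other components have bounded curvature and subconverge to a lamination.

Hence there is an open neighbourhood $U$ of $Z$ such that every $x\in\lam\cap U$ is the centre of a minimal disc $D_x\subset\lam$ of fixed radius and uniformly bounded curvature. By (b), two such discs coincide near any common point.

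The set $D_x\cap Z$ is closed in $D_x$. It is also open in $D_x$, by Lemma~\ref{l:leaf} and (b). So if $x\notin Z$, then $D_x$ misses $Z$. In that case $D_x$ is open in $\lam$, because a point at which infinitely many sheets accumulate belongs to $Z$. Thus $(\lam\cap U)\setminus Z$ is a properly embedded minimal surface in $U\setminus Z$.

\textbf{Step 2: a spiralling sheet.}
Choose a compact smooth neighbourhood $W\subset U$ of $Z$ whose boundary is transverse to this surface. By Step 1, $(\lam\cap W)\setminus Z$ is complete and has compact boundary. Finitely many of its components meet $\partial W$. If all of those were compact, their union with $\lam\setminus W$ would be a nonempty open and closed subset of $\lam$ missing $Z$. This is impossible, so there is a noncompact component $S$.

Let $N$ be a component of the unit normal bundle of $S$. It is a complete noncompact surface with compact boundary. For $\xi\in N$, define the distance to the next sheet by
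\[
h(\xi)=\inf\{t>0:\ \exp(t\xi)\in\lam\}\in(0,\infty].
\]
Fix a small $\delta>0$. Suppose that $\xi$ is based at $x$ and that $h(\xi)<2\delta$. The disc through $\exp(h(\xi)\xi)$ is then a positive graph over a disc of fixed size in $D_x$. No sheet of $\lam$ enters the region between the two over a smaller disc, since it would also be a graph and would meet the normal segment at $x$. So this graph is the graph of $h$. By (b), on a ball of fixed radius about $\xi$,
\begin{equation}\label{e:harnack}
|\nabla^mh|\le Ch\qquad(m=1,2,3).
\end{equation}
In particular, $h_\delta=\min\{h,\delta\}$ has Lipschitz logarithm, with a constant independent of $\delta$.

\textbf{Step 3: the gap has finite volume.}
Let $y=\exp(t\xi)$ with $0<t<h_\delta(\xi)/4$. We claim that $x$ is the unique point of $\lam$ nearest to $y$. The closed ambient ball of radius $t$ about $y$ touches $D_x$ only at $x$. So any other point of $\lam$ in this ball has the form $\exp(t'\xi')$, with $0<t'\le2t$ and $\xi'$ within distance $C\delta$ of $\xi$. Then $h(\xi')<h_\delta(\xi)/2$, which contradicts \eqref{e:harnack} when $\delta$ is small.

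The map $(\xi,t)\mapsto\exp(t\xi)$ is therefore injective for $0<t<h_\delta(\xi)/4$, and its Jacobian is at least $1/2$. Hence
\[
\int_Nh_\delta\le8\operatorname{vol}(M).
\]
By \eqref{e:harnack} and (a), $h_\delta(\xi)\le C\int_{B_1(\xi)}h_\delta$. Consequently $h\to0$ at infinity in $N$, and along a length-minimizing ray $\sigma\colon[0,\infty)\to N$ we have
\begin{equation}\label{e:ray}
\int_0^\infty h_\delta(\sigma(s))\,ds<\infty .
\end{equation}

\textbf{Step 4: the middle surface.}
We work outside a compact subset of $N$, where $h<\delta$. For $s\in[0,1]$, let $m(s)$ be the mean curvature of the normal graph of $sh$. It has the form
\[
m(s)=\Phi(\xi,sh,s\nabla h,s\nabla^2h),
\]
where $\Phi$ is smooth, has uniformly bounded derivatives and satisfies $\Phi(\xi,0,0,0)=0$. So \eqref{e:harnack} gives $|\partial_s^3m|\le Ch^3$ and $|\nabla m|\le Ch$. Since $m(0)=m(1)=0$, Taylor expansion at $s=1/2$ shows that
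\[
|\partial_sm(1/2)|\le Ch^3 .
\]

Let $g_*$ be the metric on $N$ induced by the graph of $h/2$, and mark the other quantities of this graph by a star. Write the velocity of the family at $s=1/2$ as $u\nu_*+X$, with $X$ tangential. Then $h/2\le u\le h$ and $|X|\le Ch^2$, so $|X(m)|\le Ch^3$. The variation formula for the mean curvature now gives
\[
\bigl|\Delta_*u+(\Ric(\nu_*,\nu_*)+|A_*|^2)u\bigr|\le Cu^3 .
\]
By the Gauss equation and $R\ge0$,
\[
\Ric(\nu_*,\nu_*)+|A_*|^2=\tfrac12\bigl(R+|A_*|^2+m(1/2)^2\bigr)-K_*\ge-K_* .
\]
Hence $\Delta_*u\le K_*u+Cu^3$.

Extend $g_*$ and $u>0$ smoothly over the remaining compact set. The metric $g_*$ is uniformly equivalent to the original metric of $N$, so it is complete. By Lemma~\ref{l:complete}, $u^2g_*$ is complete as well. But \eqref{e:ray} shows that the divergent curve $\sigma$ has finite length in $u^2g_*$, a contradiction.
\end{proof}

\section{Proof of Theorem A}

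By Corollary~\ref{c:interior} and Proposition~\ref{p:gap}, no sequence of surfaces as in the theorem has diverging area. Thus $|\Sigma|\le C$, with $C=C(M,\gamma,I)$.

Using \eqref{e:local} on $\{r<1\}$ and \eqref{e:curv} on $\{r\ge1\}$, we obtain $\int_\Sigma|A|^2\le C$. Inequality \eqref{e:trace} with $\phi=1$ bounds the length of $\partial\Sigma$. The Gauss equation gives $|K|\le C+|A|^2$, and the free boundary condition gives $|k|\le C$. By the Gauss--Bonnet theorem,
\[
2\pi|\chi(\Sigma)|\le\int_\Sigma|K|+\int_{\partial\Sigma}|k|\le C .
\]
Since $\Sigma$ is connected, this bounds its genus and its number of boundary components, whether or not it is orientable. \qed

\end{document}
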